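\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\roman*)}

\newcommand{\sr}{\hat{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Size-Ramsey numbers of sparse graphs versus paths and their powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sr_s(H,B)$ be the least number of edges in a graph each of whose $s$-edge-colourings contains $H$ in the first colour or $B$ in another colour. We prove that the maximum of $\sr_s(H,P_n)$ over $n$-vertex graphs $H$ of maximum degree at most $\Delta$ is $n^{3/2+o(1)}$ whenever $400\log n\le\Delta\le n^{o(1)}$. Typical graphs are far from extremal: almost every $\Delta$-regular graph $H$ with $3\le\Delta\le n^{o(1)}$ has $\sr_s(H,P_n)=n^{1+o(1)}$. For fixed $\Delta$, almost every such $H$ satisfies $\sr_s(H,B)\le n^{2-1/m_2(B)+o(1)}$ for all bounded degree graphs $B$ on at most $n$ vertices, and in particular $\sr_s(H,P_n^k)\le n^{2-1/k+o(1)}$. None of these exponents depends on $\Delta$. The proofs determine, up to polylogarithmic factors, how many edges a fault-tolerant host needs in the worst case for graphs of polylogarithmic degree.
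\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For graphs $H$ and $B$ and an integer $s\ge2$, write $G\rightarrow(H,B)_s$ if every colouring of $E(G)$ with colours $1,\dots,s$ contains a copy of $H$ in colour $1$ or a monochromatic copy of $B$ in one of the other colours. The corresponding \emph{size-Ramsey number} is
\[
\sr_s(H,B):=\min\{|E(G)|\colon G\rightarrow(H,B)_s\},
\]
and $\sr_s(H):=\sr_s(H,H)$. These numbers go back to Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}.

Beck~\cite{Beck} showed that the $n$-vertex path has $\sr_2(P_n)=O(n)$. There is also a density form of this result, made explicit by Alon and Chung~\cite{AC}: some graph with $O(n)$ edges contains $P_n$ inside every set consisting of an $\eps$-proportion of its vertices. Linear bounds were later obtained for bounded degree trees~\cite{FP}, and for the $k$th power $P_n^k$ of the path, first with two colours~\cite{CJK} and then, by Han, Jenssen, Kohayakawa, Mota and Roberts~\cite{HJK}, with any number of colours. They extend to bounded degree graphs of bounded treewidth~\cite{BKM,KLWY}.

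All these graphs have very small separators. Much less is known about an arbitrary, or a random, $n$-vertex graph $H$ of maximum degree $\Delta$. Kohayakawa, R\"odl, Schacht and Szemer\'edi~\cite{KRSS} proved that $\sr_s(H)\le n^{2-1/\Delta+o(1)}$. After further work, including~\cite{AB,DP}, Campos, Dahia, Marciano and Mota~\cite{CDMM} reached $n^{2-2/\Delta+O(\Delta^{-2})}$. The hosts in these papers contain all graphs of maximum degree $\Delta$ at once, and by counting such a host has $\Omega(n^{2-2/\Delta})$ edges~\cite{ACK}. So the exponents obtained in this way tend to $2$ as $\Delta$ grows, even if the second graph $B$ is only a path. In the other direction, R\"odl and Szemer\'edi~\cite{RS} found graphs of maximum degree three with superlinear size-Ramsey number, and Tikhomirov~\cite{Tik} raised their bound to $n\exp(c\sqrt{\log n})$. It is conjectured in~\cite{RS} that $n^{1+c}$ is possible; see also~\cite{Con}.

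Our first result finds the correct exponent for a sparse graph versus a path. Logarithms are natural.

\begin{theorem}\label{thm:worst}
For every $s\ge2$ there is $C$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}
\item If $H$ is a graph and $T$ is a tree, both with $n$ vertices and maximum degree at most $\Delta$, then
\[
\sr_s(H,T)\le C\Delta^9n^{3/2}\log^6n.
\]
\item Some $n$-vertex graph $H$ of maximum degree at most $400\log n$ satisfies
\[
\sr_s(H,P_n)\ge \frac{n^{3/2}}{C\log n}.
\]
\end{enumerate}
\end{theorem}

One might expect random regular graphs, which have no small separators, to be the hardest case. Our second result shows that against a path they are almost as easy as paths. For a graph $B$, let $m_2(B)$ be the maximum of $(e(F)-1)/(v(F)-2)$ over subgraphs $F\subseteq B$ with at least three vertices.

\begin{theorem}\label{thm:typical}
Fix $s\ge2$, let $3\le\Delta\le n^{o(1)}$, and let $H$ be a uniformly random $\Delta$-regular graph on $n$ vertices. The following hold with probability tending to $1$.
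\begin{enumerate}
\item Every $n$-vertex tree $T$ of maximum degree at most $\Delta$ satisfies
\[
\sr_s(H,T)\le n\exp\big(O(\sqrt{\log n\log\Delta})\big).
\]
\item If $\Delta$ and $d\ge2$ are fixed, then every graph $B$ with at most $n$ vertices and maximum degree $d$ satisfies
\[
\sr_s(H,B)\le n^{2-1/m_2(B)}\exp\big(O(\sqrt{\log n})\big).
\]
\end{enumerate}
\end{theorem}

Binomial random hosts give $\sr_s(B)\le n^{2-1/m_2(B)+o(1)}$~\cite{CDMM}. By (ii), the target in one colour may be replaced with a random regular graph of any fixed degree without changing this exponent. Since $m_2(P_n^k)\le k$, we obtain for instance $\sr_s(H,P_n^k)\le n^{2-1/k+o(1)}$.

Both theorems come from a result about fault tolerance. Call $G$ \emph{$f$-tolerant} for $H$ if $G-U$ contains $H$ for every set $U$ of at most $f$ vertices, and let $\tau(H,f)$ be the least number of edges in such a graph. Hosts of this kind were introduced by Hayes~\cite{Hayes}. Ajtai et al.~\cite{AAB} studied them for general $H$ when only $f$ spare vertices are allowed; here the number of vertices is unrestricted. Disjoint copies show that $\tau(H,f)\le(f+1)e(H)$.

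\begin{theorem}\label{thm:tol}
There is an absolute constant $C$ such that the following hold for all sufficiently large $n$, in each case simultaneously for all integers $f\ge1$.
\begin{enumerate}
\item Every $n$-vertex graph $H$ of maximum degree at most $\Delta$ has $\tau(H,f)\le C\Delta(n+f\sqrt{\Delta n})\log^2n$.
\item Some $n$-vertex graph $H$ of maximum degree at most $400\log n$ has $\tau(H,f)\ge f\sqrt n/(C\log n)$.
\item If $3\le\Delta\le n^{o(1)}$, then with probability tending to $1$ the random $\Delta$-regular graph $H$ on $n$ vertices has $\tau(H,f)\le(n+f)\exp(C\sqrt{\log n\log\Delta})$.
\end{enumerate}
\end{theorem}

We also obtain the density form of Beck's theorem for general sparse graphs.

\begin{cor}\label{cor:density}
Fix $\eps>0$ and let $3\le\Delta\le n^{o(1)}$. For every $n$-vertex graph $H$ of maximum degree at most $\Delta$ there is a graph $G$ with at most $n^{3/2+o(1)}$ edges in which every set of at least $\eps|V(G)|$ vertices spans a copy of $H$. For almost every $\Delta$-regular $H$, one needs only $n^{1+o(1)}$ edges.
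\end{cor}

With $\eps=1/s$ these are Ramsey graphs for vertex colourings, a setting recently considered by Collado and Mubayi~\cite{CM}.

We do not settle the conjecture of R\"odl and Szemer\'edi: the graph in Theorem~\ref{thm:worst}(ii) has logarithmic degree. Nor do we improve the bounds on the diagonal number $\sr_s(H)$ of a random regular graph. However, Theorem~\ref{thm:tol} restricts how lower bounds on $\sr_s(H)$ can be proved. The approach of~\cite{RS,Tik} is to destroy all copies of $H$ by giving one colour to edges at a small set of vertices. For bounded degree graphs this cannot give more than $n^{3/2+o(1)}$, and for random regular graphs it cannot give more than $n^{1+o(1)}$.

Our hosts are built from copies of $H$ itself, which is how they avoid the counting bound. To each copy we attach a reserve, into which its damaged part can be moved. In general the reserve is a clique, and we can afford about $\sqrt n$ faults per copy. If $H$ is random, then the damaged part is nearly a forest, so an expander can serve as the reserve and each copy survives $n^{1-o(1)}$ faults. A random blow-up then turns tolerance into a Ramsey property.

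Section~\ref{sec:prelim} collects our tools. In Section~\ref{sec:ramsey} we deduce the Ramsey statements from Theorem~\ref{thm:tol}, which is proved in Section~\ref{sec:tol}. Throughout, $n$ is sufficiently large and $1\le\Delta\le n$.

\section{Preliminaries}\label{sec:prelim}

We use Chernoff's inequality in the following form (see~\cite{JLR}). If $Z$ is a sum of independent Bernoulli variables with mean $\mu$, then
\begin{equation}\label{eq:chernoff}
\PP(Z\le\mu/2)\le e^{-\mu/8}\qquad\text{and}\qquad \PP(Z\ge x)\le2^{-x}\quad\text{for }x\ge6\mu.
\end{equation}
We also use McDiarmid's inequality~\cite{McD}: a function of $k$ independent variables, each of which can change it by at most $c$, exceeds its mean by $x$ with probability at most $\exp(-2x^2/(kc^2))$. Finally, we use the Local Lemma~\cite{EL}: events of probability at most $p$, each mutually independent of all but at most $D\ge1$ others, can be avoided simultaneously if $4pD\le1$.

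Let $N=bL$ and split $[N]$ into $L$ blocks of size $b$. By \emph{random lists} for a set $V$ we mean sets $\Lambda(v)\subseteq[N]$, one for each $v\in V$, formed by picking a uniformly random element from each block. All choices are independent.

\begin{prop}\label{prop:lists}
Let $0<\eta\le1/4$, $m\ge1$, $|V|\ge3$, $L\ge4\eta^{-1}\log|V|$ and $b=\lceil6m/\eta\rceil$. With probability at least $3/4$, random lists for $V$ satisfy
\begin{equation}\label{eq:lists}
\Big|\bigcup_{v\in S}\Lambda(v)\Big|\ge(1-\eta)L|S|\qquad\text{for all }S\subseteq V\text{ with }|S|\le m.
\end{equation}
\end{prop}

\begin{proof}
Fix $S$ of size $j\le m$ and expose the $jL$ choices one at a time. Each repeats an earlier one with conditional probability at most $m/b\le\eta/6$. So at least $g=\lceil\eta jL\rceil$ repetitions occur with probability at most $\binom{jL}{g}(\eta/6)^g\le2^{-g}$. It remains to note that $\sum_{j\ge1}|V|^j2^{-\eta jL}\le1/4$.
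\end{proof}

\begin{theorem}[Friedman and Pippenger~\cite{FP}]\label{thm:FP}
Let $F$ be a graph with at least one vertex in which every set $Y$ of at most $2n$ vertices has at least $(\Delta+1)|Y|$ neighbours outside $Y$. Then $F$ contains every $n$-vertex tree of maximum degree at most $\Delta$.
\end{theorem}

This shows that the graphs avoiding a given tree are covered by a small family of sparse graphs.

\begin{prop}\label{prop:trees}
Let $T$ be an $n$-vertex tree of maximum degree at most $\Delta$. There is a family $\cX$ of at most $(N+2)^{(\Delta+4)N}$ graphs on $[N]$, each with at most $2(\Delta+2)nN$ edges, such that every $T$-free graph on $[N]$ is a subgraph of a member of $\cX$.
\end{prop}

\begin{proof}
Let $F$ be $T$-free. Repeated use of Theorem~\ref{thm:FP} partitions $[N]$ into nonempty sets $Y_1,Y_2,\dots$ of size at most $2n$ such that the set $Y_i'$ of neighbours of $Y_i$ in $\bigcup_{j>i}Y_j$ has size at most $(\Delta+1)|Y_i|$. Then $F$ lies in the graph which joins $Y_i$ completely to $Y_i\cup Y_i'$ for every $i$. This graph has at most $2(\Delta+2)nN$ edges. It is described by listing $Y_1,Y_1',Y_2,\dots$ with a separating symbol, which takes at most $(\Delta+4)N$ symbols.
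\end{proof}

For other graphs we use a recent container theorem, which is needed only for Theorem~\ref{thm:typical}(ii).

\begin{theorem}[{\cite[Theorem~1.4]{CDMM}}, with $F=K_{d+1}$]\label{thm:cont}
For all $d\ge2$ and $\alpha>0$ there is $C$ such that the following holds for $N\ge Cn$. Let $B$ have at most $n$ vertices and maximum degree $d$. There is a family $\cX$ of at most $\exp(CN^{2-1/m_2(B)}\log^3N)$ graphs on $[N]$ such that every $B$-free graph on $[N]$ is a subgraph of a member of $\cX$, and every member of $\cX$ can be made $K_{d+1}$-free by deleting at most $\alpha\binom N2$ edges.
\end{theorem}

The last tool is a network in which short walks can be routed after faults. It combines the usual pruning of an expander with routing through random midpoints, in the manner of Broder, Frieze and Upfal~\cite{BFU}. A walk is allowed to stay at a vertex for a step.

\begin{lem}\label{lem:route}
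Let $\ell\ge1$ be an integer and let $|V|=n$. There is a graph $R$ on $V$, of maximum degree at most $4(100\ell n^{1/\ell})^{14}$, in which every set $U$ of at most $n/(200\ell)$ vertices lies in a set $U'$ of size at most $2|U|$ with the following property.

Suppose that $(a_1,b_1),(a_2,b_2),\dots$ are pairs from $V\setminus U'$, and that each vertex occurs at most $M$ times in this list. Then there are walks of length $2\ell$ from $a_i$ to $b_i$ in $R-U'$ such that each vertex lies on at most $24\ell M+3\log n$ of them.
\end{lem}

\begin{proof}
Put $\lambda=n^{-1/\ell}/(100\ell)$. There is a $4$-regular graph on $V$ whose transition matrix has all nontrivial eigenvalues at most $9/10$ in absolute value~\cite{Fri}. A power of this matrix is a symmetric stochastic matrix $P$ with at most $4\lambda^{-14}$ nonzero entries per row and with nontrivial eigenvalues at most $\lambda$ in absolute value. Let $R$ join distinct $x,y$ when $P(x,y)>0$. Note that $P^\ell(x,y)\le1/n+\lambda^\ell\le1.01/n$.

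Starting from $U$, repeatedly add a vertex from which a $P$-step enters the current set with probability more than $1/(10\ell)$. If $U\ne\varnothing$ and we reached a set $Y$ of size $2|U|$, then
\[
\frac{|Y|}{20\ell}\le\langle\one_Y,P\one_Y\rangle\le\Big(\lambda+\frac{|Y|}{n}\Big)|Y|\le\frac{|Y|}{50\ell},
\]
which is impossible. So the final set $U'$ has size at most $2|U|$.

For $a\notin U'$, let $q_a(w)$ be the probability that the $\ell$-step $P$-walk from $a$ avoids $U'$ and ends at $w$. Then $\sum_wq_a(w)\ge0.9$ and $q_a(w)\le1.01/n$. Hence $\sum_w\min\{q_a(w),q_b(w)\}\ge1/2$ for all $a,b\notin U'$.

Independently for each $i$, choose $w$ with probability proportional to $\min\{q_{a_i}(w),q_{b_i}(w)\}$. Then take $\ell$-step $P$-walks from $a_i$ and from $b_i$, conditioned to avoid $U'$ and end at $w$, and join them. Each outcome for either half is at most twice as likely as it is for the unconditioned walk. Since $P$ is doubly stochastic, the expected number of walks through any vertex is at most $2M(\ell+1)\le4\ell M$. Now apply~\eqref{eq:chernoff} and a union bound.
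\end{proof}

\section{Proofs of Theorems~\ref{thm:worst} and~\ref{thm:typical}}\label{sec:ramsey}

\subsection{Preliminaries and proof strategy}

If none of the colours $2,\dots,s$ contains $B$, then on some large vertex set these colours lie in a sparse graph taken from a short list. We need a copy of $H$ avoiding each graph on the list. The next proposition provides this, with the logarithm of the length of the list playing the role of the number of faults.

\begin{prop}\label{prop:transfer}
Let $H$ have $n$ vertices and maximum degree at most $\Delta$. Given $0<\delta\le1$, put
\begin{equation}\label{eq:param}
\theta=\frac1{600\Delta},\qquad L=\lceil10^7\Delta^2\delta^{-4}\log n\rceil\qquad\text{and}\qquad N=L\lceil24n/\delta\rceil.
\end{equation}
Let $\cW$ be a nonempty family of pairs $(W,X)$, where $W\subseteq[N]$ has size at least $\delta N$ and $X$ is a graph on $W$ with at most $\theta|W|^2$ edges. Let $f$ be an integer with $2\lceil\log|\cW|\rceil\le f\le n^5$. Then there is a graph $G$ on $[N]$ with at most $L^2\tau(H,f)$ edges such that, for every $(W,X)\in\cW$, the graph $G[W]$ contains a copy of $H$ with no edge in $X$.
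\end{prop}

We first derive the results of the introduction from Proposition~\ref{prop:transfer} and Theorem~\ref{thm:tol}.

\begin{proof}[Proof of Theorem~\ref{thm:worst} and Theorem~\ref{thm:typical}(i)]
Take $\delta=1$ in~\eqref{eq:param}, and let $\cX$ be given by Proposition~\ref{prop:trees}. Let $\cW$ consist of the pairs $([N],X)$ in which $X$ is a union of $s-1$ members of $\cX$. Each such $X$ has at most $2s(\Delta+2)nN\le\theta N^2$ edges, and we may take $f=O(\Delta^3n\log^2n)$.

Let $G$ be given by Proposition~\ref{prop:transfer}. In a colouring of $G$ with no copy of $T$ in colours $2,\dots,s$, all edges of these colours lie in one of the graphs $X$, so colour $1$ contains $H$. Thus
\[
\sr_s(H,T)=O(\Delta^4\log^2n)\cdot\tau(H,f).
\]
Parts (i) and (iii) of Theorem~\ref{thm:tol} now give the two upper bounds.

For the lower bound, suppose that $G\rightarrow(H,P_n)_s$ and $|U|\le\lfloor n/2\rfloor-1$. Give colour $2$ to the edges meeting $U$ and colour $1$ to the others. Colour $2$ has no matching of size $\lfloor n/2\rfloor$, so colour $1$ contains $H$. Hence $G$, with enough isolated vertices added, is $(\lfloor n/2\rfloor-1)$-tolerant for $H$. Apply Theorem~\ref{thm:tol}(ii).
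\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}(ii)]
Let $q$ be the Ramsey number of $K_{d+1}$ for $s-1$ colours. Use~\eqref{eq:param} with $\delta=\theta^q$, and let $\cX$ be given by Theorem~\ref{thm:cont} with $\alpha=\theta\delta^2/s$.

Let $X$ be a union of $s-1$ members of $\cX$. Deleting at most $\theta\delta^2N^2/2$ edges from $X$ leaves a $K_q$-free graph $X'$. Start with $W=[N]$, and as long as some vertex has degree more than $\theta|W|$ in $X'[W]$, replace $W$ by its neighbourhood there. This happens fewer than $q$ times. The final set satisfies $|W|\ge\delta N$ and $e(X[W])\le\theta|W|^2$.

Let $\cW$ contain one such pair $(W,X[W])$ for each $X$. Proposition~\ref{prop:transfer} applies with $f=n^{2-1/m_2(B)}(\log n)^{O(1)}$, and as before it shows that $\sr_s(H,B)\le L^2\tau(H,f)$. Since $m_2(B)\ge1$, the result follows from Theorem~\ref{thm:tol}(iii).
\end{proof}

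For Corollary~\ref{cor:density}, take $\delta=\eps\le1$ and let $\cW$ consist of all sets of at least $\eps N$ vertices, each with the empty graph. Then $f=2N=n^{1+o(1)}$ is admissible, and parts (i) and (iii) of Theorem~\ref{thm:tol} apply.

\subsection{Proof of Proposition~\ref{prop:transfer}}

Let $\Gamma$ be $f$-tolerant for $H$ with $\tau(H,f)\le n^7$ edges. It needs at most $n+f$ isolated vertices, so we may assume that $|V(\Gamma)|\le n^8$. Choose random lists for $V(\Gamma)$ in $[N]$. By Proposition~\ref{prop:lists}, with probability at least $3/4$ they satisfy~\eqref{eq:lists} with $\eta=\delta/4$ and $m=n$. Let $G$ join distinct $x,y\in[N]$ whenever $x\in\Lambda(u)$ and $y\in\Lambda(v)$ for some $uv\in E(\Gamma)$. Clearly $e(G)\le L^2e(\Gamma)$.

Fix $(W,X)\in\cW$ and put $\omega=|W|/N$. Call $uv\in E(\Gamma)$ \emph{good} if $\Lambda(u)$ and $\Lambda(v)$ each have at least $\omega L/2$ elements in $W$, and at most $3\theta\omega^2L^2$ pairs in $\Lambda(u)\times\Lambda(v)$ are edges of $X$. The expected number of such pairs is at most $2\theta\omega^2L^2$, and each of the $2L$ relevant choices changes this number by at most $L$. By~\eqref{eq:chernoff} and McDiarmid's inequality, $uv$ fails to be good with probability at most
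\[
2e^{-\delta L/8}+e^{-\theta^2\delta^4L}\le n^{-8}.
\]
These events are independent along a matching. Put $g=\lceil\log|\cW|\rceil+1$. The probability that, for some member of $\cW$, there is a matching of $g$ edges none of which is good is at most $|\cW|n^{7g}n^{-8g}\le1/e$. Fix lists for which this does not happen and~\eqref{eq:lists} holds.

Now let $(W,X)\in\cW$. The vertices of a maximal matching of edges that are not good form a set of size at most $f$ meeting all such edges. Hence $\Gamma$ contains a copy of $H$ with only good edges. We may ignore the isolated vertices of $H$, since $|W|\ge n$. By~\eqref{eq:lists}, each set $S$ of remaining vertices of this copy satisfies
\[
\Big|\bigcup_{v\in S}\Lambda(v)\cap W\Big|\ge\Big(\frac\omega2-\frac\delta4\Big)L|S|\ge\frac{\omega L}{4}|S|.
\]
Hall's theorem gives pairwise disjoint sets $\Lambda'(v)\subseteq\Lambda(v)\cap W$ of size $\lfloor\omega L/4\rfloor\ge\omega L/5$. Send each $v$ to a uniformly random element of $\Lambda'(v)$, independently. This embeds $H$ in $G[W]$. A given edge lands in $X$ with probability at most $75\theta=1/(8\Delta)$, and this event is mutually independent of all but at most $2\Delta$ of the others. The Local Lemma completes the proof.\qed

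\section{Proof of Theorem~\ref{thm:tol}}\label{sec:tol}

\subsection{Preliminaries and proof strategy}

If $f$ vertices are deleted from $\lceil(f+1)/(f_0+1)\rceil$ disjoint copies of a graph, then some copy loses at most $f_0$ vertices. Therefore
\begin{equation}\label{eq:copies}
\tau(H,f)\le\Big(1+\frac{f}{f_0+1}\Big)\tau(H,f_0).
\end{equation}
For the upper bounds, then, we want a graph of almost linear size which tolerates as many faults as possible. The only property of random graphs that we use is the following.

\begin{defn}
A graph is \emph{$(r,m)$-sparse} if every set $Y$ of at most $m$ vertices spans at most $\big(1+\frac1{21r}\big)|Y|$ edges.
\end{defn}

\begin{lem}[General graphs]\label{lem:general}
If $H$ has $n$ vertices and maximum degree at most $\Delta$, then $\tau(H,\lceil\sqrt{n/\Delta}\,\rceil)=O(\Delta n\log^2n)$.
\end{lem}

\begin{lem}[Lower bound]\label{lem:lower}
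Let $h$ be the largest integer with $(h+1)2^h\le n$. There is an $n$-vertex graph $H$ of maximum degree at most $400\log n$ such that $\tau(H,f)>\frac14f\sqrt{2^h/h}$ for all $f\ge1$.
\end{lem}

\begin{lem}[Locally sparse graphs]\label{lem:sparse}
Let $\ell\ge1$ be an integer, $r=2\ell$, $\Delta\ge3$ and $m\le n$. If $H$ is an $(r,m)$-sparse graph with $n$ vertices and maximum degree at most $\Delta$, then
\[
\tau\Big(H,\Big\lfloor\frac{m}{100r\Delta}\Big\rfloor\Big)\le n^{1+14/\ell}\Delta^{O(\ell)}\log^4n.
\]
\end{lem}

The implicit constants in these lemmas are absolute.

\begin{proof}[Proof of Theorem~\ref{thm:tol}]
Part (i) follows from Lemma~\ref{lem:general} and~\eqref{eq:copies}, and part (ii) from Lemma~\ref{lem:lower}. For (iii), put
\[
\ell=\big\lceil\sqrt{\log n/\log\Delta}\,\big\rceil,\qquad r=2\ell,\qquad\gamma=\frac1{21r}\qquad\text{and}\qquad m=n(3\Delta)^{-4/\gamma}=n^{1-o(1)}.
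\]
If $H$ is $(r,m)$-sparse, then Lemma~\ref{lem:sparse} and~\eqref{eq:copies} give $\tau(H,f)\le(n+f)n^{14/\ell}\Delta^{O(\ell)}\log^4n$, as required. It remains to check sparsity, which is a standard calculation.

Let $F$ be a set of at most $2m$ pairs and let $uv\notin F$. In a $\Delta$-regular graph containing $F$ and $uv$, choose an ordered edge $(x,y)$ outside $F$, with $x$ not in the closed neighbourhood of $u$ and $y$ not in that of $v$. Replace $uv,xy$ by $ux,vy$. There are at least $\Delta n-4m-2\Delta(\Delta+1)\ge\Delta n/2$ choices, and each resulting graph arises in at most $\Delta^2$ ways. It follows that any $j\le2m$ given pairs are all edges of $H$ with probability at most $(2\Delta/n)^j$.

Let $k\le m$ and $j=\lfloor(1+\gamma)k\rfloor+1$. The probability that some $k$ vertices span at least $j$ edges is at most
\[
\Big(\frac{en}{k}\Big)^k\Big(\frac{e\Delta k}{n}\Big)^j\le\Big(e^2\Delta\Big(\frac{e\Delta k}{n}\Big)^\gamma\Big)^k\le2^{-k}(k/m)^\gamma.
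\]
The sum over $k$ is $O(m^{-\gamma})=o(1)$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:general} and~\ref{lem:lower}}

\begin{proof}[Proof of Lemma~\ref{lem:general}]
Put $f=\lceil\sqrt{n/\Delta}\,\rceil$, $m=(\Delta+2)f$, $L=\lceil16\log n\rceil$ and $N=24mL$. By Proposition~\ref{prop:lists}, there are lists for $V(H)$ in $[N]$ satisfying~\eqref{eq:lists} with $\eta=1/4$. Let $G$ consist of $H$, a disjoint clique on $[N]$, and all edges between $y$ and $\Lambda(x)$ whenever $x$ and $y$ are adjacent in $H$. Then $e(G)=O(\Delta n\log^2n)$.

Let $|U|\le f$, and let $D$ be the set of $x\in V(H)$ with $|\Lambda(x)\cap U|\ge L/2$. The lists of $f+1$ elements of $D$ would have a union of size at most $f+(f+1)L/2$, contrary to~\eqref{eq:lists}. So $|D|\le f$. Let $S$ consist of $U\cap V(H)$, the set $D$ and all neighbours of $D$ in $H$. Then $|S|\le m$.

For $S'\subseteq S\setminus D$, the lists of $S'$ cover at least $(3/4-1/2)L|S'|\ge|S'|$ vertices outside $U$. By Hall's theorem we can send the vertices $x\in S\setminus D$ to distinct elements of their sets $\Lambda(x)\setminus U$. Send $D$ injectively to other vertices of $[N]\setminus U$, and leave the vertices outside $S$ in place. Edges within $S$ go to the clique. If $xy\in E(H)$ with $x\in S$ and $y\notin S$, then $x\notin D$, so the image of $x$ is adjacent to $y$. This embeds $H$ in $G-U$.
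\end{proof}

For the lower bound we follow R\"odl and Szemer\'edi~\cite{RS} in deleting the vertices of high degree, together with the few places where a suitable random piece of $H$ can sit. Here the pieces are arranged in a tree. Each piece is used to show that, if one set of vertices is largely mapped into a single neighbourhood of the host, then so is a set of twice the size.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Take a complete binary tree of height $h$, with leaves at height $0$, and write $\nu^+$ for the parent of a node $\nu$. Give the nodes disjoint sets $A_\nu$, where $|A_\nu|=2^j$ if $\nu$ has height $j$. Put $K=16\log(n+1)$. For each node $\nu$ of height $j<h$, make each pair in $A_\nu\times A_{\nu^+}$ an edge with probability $\min\{1,K2^{-j}\}$, independently. Add isolated vertices to obtain an $n$-vertex graph $H$. Expected degrees are at most $4K$, so by~\eqref{eq:chernoff} the maximum degree is at most $24K\le400\log n$ with probability $1-o(1)$.

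A \emph{pattern} is a bipartite graph $J$ with ordered classes $(J_1,J_2)$, no isolated vertices, and between $1$ and $n$ edges. A node $\nu$ of height $j<h$ is \emph{$J$-bad} if there are a set $A\subseteq A_\nu$ with $|A|\ge|A_\nu|/2$ and maps $\alpha\colon A\to J_1$ and $\beta\colon A_{\nu^+}\to J_2\cup\{*\}$ for which the set
\[
\Pi=\{(a,b)\in A\times A_{\nu^+}\colon\alpha(a)\beta(b)\notin E(J)\}
\]
has size at least $|A||A_{\nu^+}|/2$ and contains no edge of $H$. Here $*$ is an extra symbol lying in no edge of $J$.

\begin{claim}\label{cl:bad}
With probability $1-o(1)$, for every pattern $J$ and every $j<h$, fewer than $e(J)2^{-j}$ nodes of height $j$ are $J$-bad.
\end{claim}

\begin{proof}
Fix $J$ with $w$ edges. For a node of height $j$ there are at most $(n+1)^{3\cdot2^j}$ choices of $(A,\alpha,\beta)$. A given set of at least $2^{2j-1}$ pairs in $A_\nu\times A_{\nu^+}$ contains no edge with probability at most $\exp(-K2^{j-1})$. So the node is $J$-bad with probability at most $(n+1)^{-5\cdot2^j}$, independently of the other nodes. With $g=\lceil w2^{-j}\rceil$, the probability that at least $g$ nodes of height $j$ are $J$-bad is at most
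\[
n^g(n+1)^{-5g2^j}\le n^{-4w}.
\]
Up to isomorphism there are at most $w^{2w}\le n^{2w}$ patterns with $w$ edges, and $h\sum_{w\ge1}n^{-2w}=o(1)$.
\end{proof}

Fix $H$ satisfying the degree bound and the claim. Put $D=\sqrt{2^h/h}$, and suppose that $G$ is $f$-tolerant for $H$ with $e(G)\le fD/4$. Delete the vertices of degree more than $D$, of which there are at most $f/2$, and call the resulting graph $G'$. Degrees and neighbourhoods below refer to $G'$.

For a non-isolated vertex $v$, let $J_v$ be the pattern whose classes are disjoint copies of $N(v)$ and $\bigcup_{a\in N(v)}N(a)$, with adjacency as in $G'$. It has $\sum_{a\in N(v)}\deg(a)\le D^2\le n$ edges, and
\[
\sum_ve(J_v)=\sum_a\deg(a)^2\le2De(G)\le\frac{f2^h}{2h}.
\]
Let $U_\nu$ be the set of vertices $v$ for which $\nu$ is $J_v$-bad. Choose a uniformly random leaf $\nu_0$, and let $\nu_0,\dots,\nu_h$ be its path to the root. The node $\nu_j$ is uniform among the $2^{h-j}$ nodes of height $j$. So Claim~\ref{cl:bad} shows that the expectation of $|U_{\nu_j}|$ is at most $2^{-h}\sum_ve(J_v)\le f/(2h)$. We may therefore fix the leaf so that $U=\bigcup_{j<h}U_{\nu_j}$ has size at most $f/2$. By tolerance there is an embedding $\varphi$ of $H$ in $G'-U$.

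We show by induction on $j\le h$ that some $v_j\in\varphi(V(H))$ is adjacent to at least half of $\varphi(A_{\nu_j})$. This holds for $j=0$, since the single vertex of $A_{\nu_0}$ has a neighbour in $H$. Given $v_j$ with $j<h$, let $A$ be the set of vertices of $A_{\nu_j}$ mapped into $N(v_j)$. Define $\alpha$ and $\beta$ by $\varphi$, putting $\beta(b)=*$ if $\varphi(b)$ is not in the second class of $J_{v_j}$. Then $\Pi$ is the set of pairs in $A\times A_{\nu_{j+1}}$ whose images are non-adjacent, so it contains no edge of $H$. As $v_j\notin U$, it must consist of fewer than half of the pairs. Hence some vertex of $\varphi(A)$ can serve as $v_{j+1}$.

Thus $v_h$ has degree at least $2^{h-1}>D$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sparse}}

We outline the argument first. The host consists of $H$ and a blow-up of the network $R$ from Lemma~\ref{lem:route}, whose vertices are named by those of $H$. The clique named $x$ is joined to a ball around $x$ in $H$. We enlarge the damaged part of $H$ to a set $S$ such that the regions hanging from different vertices of $S$ are far apart. Since $H[S]$ is close to a forest, it can be mapped to $R$ with small fibres, although we have no control over where a given $x\in S$ lands. We therefore take a walk from the image of $x$ to the vertex named $x$, and lay the successive spheres around $x$ along this walk. The last sphere is then adjacent to the undamaged part of $H$.

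\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Put $f=\lfloor m/(100r\Delta)\rfloor$ and $V=V(H)$, and let $R$ be the graph on $V$ given by Lemma~\ref{lem:route}. Define
\begin{gather*}
M_0=6r\Delta^{2r},\qquad M_1=M_0(24\ell M_0+3\log n+1),\\
Q=\big\lceil M_1+\Delta^{r+1}\big(24\ell(M_1+1)+3\log n\big)\big\rceil.
\end{gather*}
Thus $Q\le\Delta^{O(\ell)}\log^2n$. Let $G$ consist of $H$ and of disjoint new cliques $C(z)$ of size $Q$, one for each $z\in V$. Join $C(z)$ completely to $C(z')$ for every $zz'\in E(R)$, and to every vertex of $H$ at distance at most $r+1$ from $z$ in $H$. The number of edges is at most $n^{1+14/\ell}\Delta^{O(\ell)}\log^4n$.

Delete at most $f$ vertices from $G$. Let $U$ be the set of $z$ for which $C(z)$ lost a vertex, and let $U'$ be given by Lemma~\ref{lem:route}. Let $S_0\subseteq V$ consist of the deleted vertices of $H$, the set $U'$, and all neighbours of $U'$ in $H$. Then $|S_0|\le f+2(\Delta+1)f\le3\Delta f$. We may assume that $S_0\ne\varnothing$, as otherwise $H$ is intact.

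\begin{claim}\label{cl:closure}
There is a set $S\supseteq S_0$ with $|S|\le15r\Delta f$ such that no path in $H$ of length between $2$ and $2r+1$ has its two ends in $S$ and its interior outside $S$.
\end{claim}

\begin{proof}
Starting from $S_0$, add the interior of such a path as long as one exists. Each step adds at most $2r$ vertices, and adds more edges than vertices. After $2|S_0|$ steps we would have a set $Y$ with $|Y|\le5r|S_0|\le m$ spanning at least $|Y|+|S_0|\ge(1+1/(5r))|Y|$ edges. This contradicts sparsity, so the process stops earlier.
\end{proof}

The next claim cuts $H[S]$ into two families of small pieces which overlap widely.

\begin{claim}\label{cl:height}
There is $g\colon S\to\{0,\dots,r\}$, changing by at most one along each edge of $H[S]$, such that the subgraphs induced by $\{g<r\}$ and by $\{g>0\}$ have components of size at most $M_0$.
\end{claim}

\begin{proof}
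Every nonempty induced subgraph $F$ of $H[S]$ contains one of the following \emph{pieces}: a vertex of degree at most one, a component which is a cycle of length at most $6r$, or an induced path of $6r$ vertices of degree two. To see this, we may assume that $F$ has minimum degree at least two and that no component is a cycle. Suppressing the vertices of degree two gives a multigraph of minimum degree at least three, which has at most $3(e(F)-v(F))\le e(F)/(7r)$ edges. One of these edges accounts for at least $7r$ edges of $F$, and this yields a path piece. Hence $H[S]$ can be built by adding one piece at a time.

Along this order we define $\sigma\colon S\to\ZZ/2r\ZZ$, changing by $0$ or $\pm1$ along edges. A cycle piece, or a single vertex with no earlier neighbour, receives the value $0$. A single vertex with an earlier neighbour $u$ receives $\sigma(u)+1$. For a path $x_1,\dots,x_{6r}$ whose ends are joined to earlier vertices $u$ and $u'$, put
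\[
\sigma(x_i)=\sigma(u)+i\quad\text{and}\quad\sigma(x_{6r+1-i})=\sigma(u')+i\qquad(1\le i\le2r),
\]
and interpolate on the middle $2r$ vertices.

Fix a residue $c$. At every stage, each component of the graph induced by $\{\sigma\ne c\}$ has the following property: there is one piece from which all its vertices can be reached by paths, within the component, along which $\sigma$ increases by one at each step. Adding a vertex or a cycle clearly preserves this. In a path piece, $c$ occurs among the first $2r$ vertices and among the last $2r$. So the piece can only extend old components by increasing paths and create new components inside itself.

An increasing path avoiding $c$ has fewer than $2r$ vertices, and a piece has at most $6r$. Hence every component has at most $M_0$ vertices. Let $g(x)$ be the distance from $\sigma(x)$ to $0$ in the cycle $\ZZ/2r\ZZ$. Then $\{g<r\}=\{\sigma\ne r\}$ and $\{g>0\}=\{\sigma\ne0\}$.
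\end{proof}

Call a map from a set of vertices of $H$ to $V\setminus U'$ \emph{admissible} if it sends the ends of every edge to equal or adjacent vertices of $R$.

\begin{claim}\label{cl:core}
There is an admissible map $\psi$ on $S$ with fibres of size at most $M_1$.
\end{claim}

\begin{proof}
Call the components of $\{g<r\}$ \emph{low} and those of $\{g>0\}$ \emph{high}, regarding the two families as disjoint. There are at most $2|S|\le n-|U'|$ of them, so we can assign them distinct vertices $z(A)\in V\setminus U'$. Each component meets at most $M_0$ components of the other kind. For each low $A$ and high $A'$ which intersect, Lemma~\ref{lem:route}, with $M=M_0$, gives a walk $W_{A,A'}(0),\dots,W_{A,A'}(r)$ from $z(A)$ to $z(A')$.

If $g(x)\in\{0,r\}$, then $x$ lies in exactly one component $A$, and we put $\psi(x)=z(A)$. Otherwise $x$ lies in a low $A$ and a high $A'$, and we put $\psi(x)=W_{A,A'}(g(x))$. Adjacent vertices of $\{g<r\}$ share their low component, and adjacent vertices of $\{g>0\}$ share their high component. Since $g$ changes by at most one along edges and $r\ge2$, the map is admissible. Each component and each walk accounts for at most $M_0$ vertices, which gives the bound on the fibres.
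\end{proof}

It remains to connect $S$ to the rest of $H$. Apply Lemma~\ref{lem:route} once more, with $M=M_1+1$, to obtain for each $x\in S\setminus U'$ a walk $W_x(0),\dots,W_x(r)$ from $\psi(x)$ to $x$.

Let $\rho(y)$ be the distance in $H$ from $y$ to $S$, and let $S^+=\{y\colon\rho(y)\le r\}$. For $y\in S^+$, let $c(y)$ be a nearest vertex of $S$. If $y,y'\in S^+$ are adjacent and not both in $S$, then $c(y)=c(y')$. Indeed, otherwise the edge $yy'$ and shortest paths to $c(y)$ and $c(y')$ would contain a path forbidden by Claim~\ref{cl:closure}. Moreover, if $y\in S^+\setminus S$, then $c(y)$ has a neighbour outside $S$, and so $c(y)\notin U'$ by the choice of $S_0$. We may therefore extend $\psi$ to $S^+$ by
\[
\psi(y)=W_{c(y)}(\rho(y))\qquad(y\in S^+\setminus S),
\]
and the extension is admissible. Each walk $W_x$ carries at most $\Delta^{r+1}$ vertices, so the fibres of $\psi$ have size at most $Q$.

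Send the vertices $y\in S^+$ to distinct vertices of the cliques $C(\psi(y))$, and leave all other vertices of $H$ in place. No deleted vertex is used, because $\psi$ avoids $U'$ and the deleted vertices of $H$ lie in $S$. Edges inside $S^+$ are preserved by admissibility, and edges outside $S^+$ are unchanged. Finally, let $yy'$ be an edge with $y\in S^+$ and $y'\notin S^+$. Then $\rho(y)=r$, so $y$ is sent into $C(c(y))$. The vertex $y'$ is at distance $r+1$ from $c(y)$, and hence is joined to all of this clique. We have embedded $H$, so $G$ is $f$-tolerant.
\end{proof}

\end{document}
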